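\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\R}{\mathbb R}
\newcommand{\ab}{\mathbf a}
\newcommand{\rb}{\mathbf r}
\newcommand{\nsup}{\mathbf n^{\sup}}
\newcommand{\ninf}{\mathbf n^{\inf}}
\newcommand{\HF}{\mathfrak H}
\newcommand{\GF}{\mathfrak G}
\newcommand{\aF}{\mathfrak a}
\newcommand{\mF}{\mathfrak m}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Resolvent differences by counting cubes]{Spectral estimates for the resolvent difference of singularly perturbed operators: a proof by counting cubes}
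\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of G.~Rozenblum's order sharp eigenvalue estimate for the difference of resolvents of elliptic operators $A+V_1\mu$ and $A+V_2\mu$, where the measure $\mu$ is subject to Ahlfors type conditions and lies inside the domain or on its boundary. One count of dyadic cubes, based on the inequalities of Poincar\'e, H\"older and Chebyshev, replaces the three separate theorems on singular Birman--Schwinger operators used before. In dimensions $2$, $3$ and $4$ it also gives a smaller right-hand side. The Weyl asymptotics for rectifiable sets and for the Robin problem are then derived together, by computing traces of powers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Differences of resolvents}
Consider a positive self-adjoint realization $A$ of a second order elliptic expression in a domain $\Om\subseteq\R^N$, $N\ge2$, and two perturbations of it, written formally as
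\[
A_1=A+V_1\mu,\qquad A_2=A+V_2\mu .
\]
Here $\mu$ is a measure, possibly singular, and $V_1,V_2$ are real weights. The surface measure of $\partial\Om$ gives Robin conditions, and the surface measure of an interior hypersurface gives $\delta$-interactions. We are concerned with the decay of the eigenvalues of
\[
R=A_1^{-1}-A_2^{-1}.
\]

The question goes back to M.~Birman \cite{Bir}. For two Robin problems, the order $j^{-3/(N-1)}$ of the singular numbers was found in \cite{BLLLP}. G.~Grubb \cite{Gr} proved the asymptotics, allowing piecewise regular weights. Interactions on smooth hypersurfaces were treated in \cite{BGLL}.

\subsection{Singular measures}
G.~Rozenblum \cite{Roz} brought these problems into one setting, with $\mu$ of any dimension $d\in(N-2,N]$ and with unbounded weights. His main result (Theorems 5.5, 5.6 and, for the Robin problem, 5.11 in \cite{Roz}) bounds the number $n(\la,R)$ of singular values exceeding $\la$:
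\begin{equation}\label{Roz.est}
\limsup_{\la\to0}\la^\theta n(\la,R)\le C\|V_1-V_2\|_{(\theta)}^\theta,\qquad \theta=\frac d{d-N+4}.
\end{equation}
The norm is that of $L_\theta(\mu)$ if $N>4$, of $L\log L(\mu)$ if $N=4$, and of $L_1(\mu)$ if $N<4$.

The three norms come from three estimates for the form $\int V|u|^2d\mu$ in $H^2$, which \cite{Roz} takes from \cite{RSh} and \cite{RT}. Their proofs combine Besicovitch coverings by specially oriented cubes with a sharp local embedding theorem, different in each case. For $N=4$ they also need averaged Orlicz norms. The bound corresponding to $N>4$ was recently recovered in \cite{BRT} from Sobolev inequalities for orthonormal systems, which are proved by interpolation.

We show that none of this is needed for \eqref{Roz.est}. The estimate is asymptotic, and the hypothesis that defines $A_1,A_2$ already makes the weights summable to a power larger than $\theta$. So we may use a fixed dyadic grid and sum over scales by the triangle inequality. We expand $u$ into piecewise affine increments, annihilate the increments on cubes of large mass, and count these cubes by Chebyshev's inequality. The dimension affects only the choice of one exponent in this count. The outcome, Theorem \ref{main}, is \eqref{Roz.est} under the hypotheses of \cite{Roz}, with $\int|V_1-V_2|^\theta d\mu$ on the right for every $N$. Apart from textbook inequalities, the proof uses only $H^2$-regularity and Sobolev extension. We do not recover the bounds of \cite{RSh,RT} that are uniform in $\la$ and hold under minimal summability, and \eqref{Roz.est} does not require them.

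The ingredients have a history. Piecewise polynomial approximation was introduced into this subject by Birman and Solomyak \cite{BS67}. Sharing the admissible error among dyadic levels is the idea of Maiorov's discretization \cite{Mai}, and multilevel decompositions were applied to $d$-sets by Triebel \cite{Tr}. Kesseb\"ohmer and Niemann \cite{KN} count cubes of large mass through moment sums in order to bound spectral exponents. The resolvent identity of Section \ref{S2} is that of \cite{Roz}, and we include its short proof.

Section \ref{S6} gives a new derivation of the asymptotic formulas of \cite[Theorems 6.1, 6.3]{Roz}. It uses the moment method of Kac, Murdock and Szeg\H{o} \cite{KMS} in place of the asymptotics for potential operators on Lipschitz surfaces and of the results of \cite{Gr}. Differences of higher powers of resolvents are not considered here.

\section{An abstract formula for the resolvent difference}\label{S2}

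\subsection{Compact form perturbations}
Let $A\ge c>0$ be a self-adjoint operator in a Hilbert space. Denote its form by $\ab$, and its form domain, with scalar product $\ab$, by $\HF$. Let $G$ be a compact operator from $\HF$ to a Hilbert space $\GF$, and let $U_1,U_2$ be bounded self-adjoint operators in $\GF$. Since $G$ is compact, the forms $\ab[u]+(U_jGu,Gu)$ are closed and semibounded on $\HF$. They define self-adjoint operators $A_j$, which we assume to be invertible. Put $K=GA^{-1}$.

\begin{lem}\label{abstract}
For every $\e>0$ there is a self-adjoint operator $F_\e$ of finite rank such that
\[
-\e K^*K\le A_1^{-1}-A_2^{-1}-K^*(U_2-U_1)K-F_\e\le\e K^*K .
\]
\end{lem}

\begin{proof}
The operator $T_j=G^*U_jG$ is compact in $\HF$ and $\ker(1+T_j)=\ker A_j=\{0\}$, so $1+T_j$ is invertible. If $u=A^{-1}f$, then $A_j^{-1}f=(1+T_j)^{-1}u$ by the definition of $A_j$. Since $(1+T)^{-1}=1-T+T(1+T)^{-1}T$,
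\[
(A_j^{-1}f,f)=\ab\big((1+T_j)^{-1}u,u\big)=\ab[u]-(U_jKf,Kf)+(B_jKf,Kf),
\]
where $B_j=U_jG(1+T_j)^{-1}G^*U_j$ is compact and self-adjoint. Subtract these two equalities, and split $B_1-B_2$ into a self-adjoint operator of finite rank and an operator of norm at most $\e$.
\end{proof}

\subsection{Spectral characteristics}
For a compact self-adjoint $X$, let $n_\pm(\la,X)$ be the number of eigenvalues of $\pm X$ exceeding $\la>0$, and let $n=n_++n_-$. By the min-max principle, $n_\pm(\la,X)$ is the least codimension of a subspace on which $\pm(Xf,f)\le\la\|f\|^2$. We write $\nsup_\pm(X,\theta)$ and $\ninf_\pm(X,\theta)$ for the upper and lower limits of $\la^\theta n_\pm(\la,X)$ as $\la\to0$, and $\nsup(X,\theta)$ for the upper limit of $\la^\theta n(\la,X)$. Perturbations of finite rank do not change these quantities. Weyl's inequality states that
\begin{equation}\label{Weyl}
n_\pm(\la_1+\la_2,X)\le n_\pm(\la_1,X')+n(\la_2,X-X').
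\end{equation}
Optimizing the ratio $\la_1/\la_2$ gives the familiar consequence (see \cite[Ch.~11]{BSbook})
\begin{equation}\label{cont}
\big|\mathbf n(X,\theta)^{\frac1{1+\theta}}-\mathbf n(X',\theta)^{\frac1{1+\theta}}\big|\le\nsup(X-X',\theta)^{\frac1{1+\theta}},
\end{equation}
where $\mathbf n$ is any of $\nsup_\pm,\ninf_\pm$ and the quantities involved are finite.

\section{Elliptic operators perturbed by measures}\label{S3}

\subsection{Measures and weights}
Let $N-2<d\le N$, and let $\mu$ be a finite Borel measure with compact support $\Si\subset\R^N$. The Ahlfors conditions are
\begin{align}
\mu(B(x,r))&\le c_+r^d,\label{upper}\\
\mu(B(x,r))&\ge c_-r^d,\label{lower}
\end{align}
for $x\in\Si$ and $0<r\le1$, with $c_\pm>0$. After a change of constant, \eqref{upper} holds for all balls. As in \cite{Roz}, \emph{we always assume \eqref{upper}, and if $N\le4$ we also assume \eqref{lower}}. Put
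\[
\vt=\frac d{d-N+2},\qquad\theta=\frac d{d-N+4},\qquad\text{so that}\quad\vt\ge1,\quad\vt>\theta .
\]
The weights are real functions in the space $L_{(\vt)}$. This is $L_\vt(\mu)$ for $N\ge3$, and $L\log L(\mu)$ for $N=2$, when $\vt=1$. In both cases $L_{(\vt)}\subset L_\vt(\mu)$, and continuous functions are dense in $L_{(\vt)}$.

\subsection{The dyadic decomposition}
Fix an integer $l\ge2$; the main theorem needs only $l=2$. For $k\ge0$, let $\Dc_k$ be the grid of half-open dyadic cubes of side $2^{-k}$. Let $\Pi_k$ be the orthogonal projection in $L_2(\R^N)$ onto the functions that are polynomials of degree less than $l$ on each cube of $\Dc_k$. Such functions are defined at every point. Put $D_0=\Pi_0$ and $D_k=\Pi_k-\Pi_{k-1}$.

Norms on polynomials of degree less than $l$ are equivalent, so for any measure $\nu$ and any $Q\in\Dc_k$,
\begin{equation}\label{poly}
\sup_Q|D_ku|^2\le C2^{kN}\!\int_Q|D_ku|^2dx,\qquad
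\int_Q|D_ku|^2d\nu\le C2^{kN}\nu(Q)\!\int_Q|D_ku|^2dx .
\end{equation}
Since $D_ku=\Pi_k(u-\Pi_{k-1}u)$, the Poincar\'e inequality on the cubes of $\Dc_{k-1}$ gives
\begin{equation}\label{Poinc}
\int_P|D_ku|^2dx\le C2^{-2kl}\int_P|\nabla^lu|^2dx,\qquad P\in\Dc_m,\quad m<k .
\end{equation}
For $u$ in the Schwartz class $\Sc$, the series $u=\sum_kD_ku$ converges uniformly.

\subsection{Singular quadratic forms}
The next lemma makes the perturbed operators meaningful. It is a classical result of D.~Adams and V.~Maz'ya, see \cite{Maz}. For completeness we prove it, by Hedberg's splitting argument \cite{Hed}.

\begin{lem}\label{trace}
Let $V\in L_{(\vt)}$. The restriction of functions $u\in\Sc$ to $\Si$ extends to a compact operator from $H^1(\R^N)$ to $L_2(|V|\mu)$, and
\begin{equation}\label{Adams}
\int|V||u|^2d\mu\le C\|V\|_{(\vt)}\|u\|_{H^1}^2 .
\end{equation}
\end{lem}

\begin{proof}
Take $l=2$ and $u\in\Sc$ with $\|u\|_{H^1}=1$. Put $\alpha=d-N+2>0$ and $c_k=2^k\|D_ku\|_{L_2}$. For $k\ge1$, apply \eqref{Poinc} to the part of $u$ with frequencies $|\xi|\le2^k$, and the bound $\|D_k\|\le1$ to the rest. This gives
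\[
c_k^2\le C\int4^k\min(1,16^{-k}|\xi|^4)|\hat u|^2d\xi,\qquad\text{hence}\qquad\sum_{k\ge0}c_k^2\le C .
\]
By \eqref{poly} and \eqref{upper},
\begin{equation}\label{levels}
|D_ku|\le Cc_k2^{k(N-2)/2},\qquad\int|D_ku|^2d\mu\le Cc_k^22^{-k\alpha}.
\end{equation}
Thus $g=1+\sum_k2^{k\alpha}|D_ku|^2$ satisfies $\int g\,d\mu\le C$. Splitting the series for $u$ at any index $i\ge1$, we get
\[
|u(x)|^2\le C\sum_{k<i}2^{k(N-2)}+C2^{-i\alpha}g(x).
\]
Choose $i$ with $2^{(i-1)d}\le g(x)<2^{id}$. Then $|u|^2\le Cg^{1-1/\vt}$ if $N\ge3$, and $|u|^2\le C(1+\log g)$ if $N=2$. H\"older's inequality, in its Orlicz form when $N=2$, gives \eqref{Adams}.

By \eqref{levels}, the maps $\Pi_k:H^1\to L_2(\mu)$, which have finite rank, converge in norm to the restriction. This proves compactness for bounded $V$. The general case follows from \eqref{Adams} by approximating $V$.
\end{proof}

\subsection{The operators}
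Let $t>0$ and
\[
\ab[u]=\int_\Om\Big(\sum_{i,j}a_{ij}\,\partial_iu\,\overline{\partial_ju}+t|u|^2\Big)dx ,
\]
where the matrix $(a_{ij})$ is Hermitian, bounded, uniformly positive and smooth in $\overline\Om$. We treat two situations together.
\begin{itemize}
\item[(S)] \emph{Schr\"odinger type.} $\Si\subset\Om$, and the form domain $\HF$ is any closed subspace with $H^1_0(\Om)\subset\HF\subset H^1(\Om)$.
\item[(R)] \emph{Robin type.} $\partial\Om$ is compact and of class $C^{1,1}$, $\Si\subset\overline\Om$, and $\HF=H^1(\Om)$.
\end{itemize}
Let $A$ be the operator of $\ab$ in $L_2(\Om)$. Fix $\chi\in C_0^\infty(\R^N)$ equal to $1$ near $\Si$, and supported in $\Om$ in case (S). Let $Eu$ be the extension of $\chi u$ to $\R^N$, by zero in case (S) and by Stein's operator \cite[Ch.~VI]{St} in case (R). Local elliptic regularity \cite[Ch.~4]{McL} shows that
\begin{equation}\label{reg}
E:\HF\to H^1(\R^N)\quad\text{and}\quad EA^{-1}:L_2(\Om)\to H^2(\R^N)\quad\text{are bounded.}
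\end{equation}
The trace $\gamma u$ of $u\in\HF$ on $\Si$ is the restriction of $Eu$ given by Lemma \ref{trace}. For $V_1,V_2\in L_{(\vt)}$, the operator $A_j$ is defined by the form $\ab[u]+\int V_j|\gamma u|^2d\mu$ on $\HF$. This is the setting of Section \ref{S2}, with
\begin{equation}\label{concrete}
w=1+|V_1|+|V_2|,\qquad\GF=L_2(w\mu),\qquad G=\gamma,\qquad U_j=V_j/w .
\end{equation}
We assume that $A_1,A_2$ are invertible. This holds if they are positive definite, as in \cite{Roz}, and in particular for large $t$.

\section{Eigenvalue estimates for measures}\label{S4}

\subsection{Estimates from above}
For $V\in L_{(\vt)}$, let $S_{l,V}$ be the compact operator defined in $H^l(\R^N)$ by the form $\int V|u|^2d\mu$. The following count is the core of the paper.

\begin{proposition}\label{count}
Let $\sigma=d-N+2l$ and $\theta_l=d/\sigma$. Assume \eqref{upper} and, if $N\le2l$, also \eqref{lower}. Then for $0\le V\in L_{(\vt)}$,
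\[
\nsup(S_{l,V},\theta_l)\le C\int V^{\theta_l}d\mu,\qquad C=C(N,d,l,c_\pm).
\]
\end{proposition}

\begin{proof}
Put $\nu=V\mu$. Let $q_0=1$ if $N>2l$, and $q_0=0$ otherwise. In both cases $q_0<\theta_l<\vt$. For a cube $Q$, let $Q^*$ be the concentric cube with three times the side. Fix $\la>0$ and $m\ge0$. Cubes with $\nu(Q)=0$ are ignored in Steps 1 and 2.

\emph{Step 1. Counting heavy cubes.} For $P\in\Dc_m$ define $M_P>0$, $k_0\in\R$ and $\beta_k$ by
\[
M_P^\vt=\frac1{\mu(P^*)}\int_PV^\vt d\mu,\qquad 2^{k_0\sigma}=\frac{M_P}\la,\qquad\beta_k=(1+|k-k_0|)^{-2}.
\]
Call a cube $Q\subset P$, $Q\in\Dc_k$, $k>m$, \emph{heavy} if
\begin{equation}\label{heavy}
\nu(Q)>\la\beta_k^2\,2^{k(2l-N)},\qquad\text{equivalently,}\qquad\frac{2^{kd}\nu(Q)}{M_P}>\beta_k^2\,2^{(k-k_0)\sigma}.
\end{equation}
For $q=\vt$ and for $q=q_0$ we claim that
\begin{equation}\label{moment}
\sum_{Q\in\Dc_k,\ Q\subset P}\Big(\frac{2^{kd}\nu(Q)}{M_P}\Big)^q\le C2^{kd}\mu(P^*).
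\end{equation}
If $1\le q\le\vt$, H\"older's inequality and \eqref{upper} give
\[
\nu(Q)^q\le C2^{-kd(q-1)}\int_QV^qd\mu,\qquad\int_PV^qd\mu\le\mu(P^*)M_P^q,
\]
and \eqref{moment} follows. If $q=0$, the sum is a number of cubes that meet $\Si$. Each of them has $\mu(Q^*)\ge c_-2^{-kd}$ by \eqref{lower}, and the cubes $Q^*\subset P^*$ overlap at most $3^N$ times. So \eqref{moment} holds again.

We have $2^{kd}=(M_P/\la)^{\theta_l}2^{(k-k_0)\sigma\theta_l}$. By \eqref{heavy}, \eqref{moment} and Chebyshev's inequality, the number of heavy cubes of level $k$ in $P$ is therefore at most
\[
C\mu(P^*)(M_P/\la)^{\theta_l}\,\beta_k^{-2q}\,2^{(k-k_0)\sigma(\theta_l-q)}.
\]
Take $q=\vt$ for $k\ge k_0$ and $q=q_0$ for $k<k_0$. The last factor then decays exponentially in $|k-k_0|$, while $\beta_k^{-2q}$ grows polynomially. Hence $P$ contains at most $C\mu(P^*)(M_P/\la)^{\theta_l}$ heavy cubes in all.

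\emph{Step 2. The subspace.} Let $\mathcal L$ consist of those $u\in H^l(\R^N)$ for which $\Pi_mu=0$ on each $P\in\Dc_m$, and $D_ku=0$ on each heavy cube of level $k$, for all $k>m$. These are finitely many continuous linear conditions, a bounded number per cube. In particular, $\Sc\cap\mathcal L$ is dense in $\mathcal L$.

Let $u\in\Sc\cap\mathcal L$. Then $u=\sum_{k>m}D_ku$ on $P$, and only cubes that are not heavy contribute. By \eqref{poly} and \eqref{Poinc},
\[
\int_P|D_ku|^2d\nu\le C\la\beta_k^2\,2^{2kl}\int_P|D_ku|^2dx\le C\la\beta_k^2\int_P|\nabla^lu|^2dx .
\]
Since $\sum_k\beta_k\le C$, the triangle inequality in $L_2(P,\nu)$ gives $\int_P|u|^2d\nu\le C\la\int_P|\nabla^lu|^2dx$. Summing over $P$, we find $\int|u|^2d\nu\le C\la\|u\|_{H^l}^2$ on $\mathcal L$. By the min-max principle and Step 1,
\[
n(C\la,S_{l,V})\le C_m+C\la^{-\theta_l}\sum_P\mu(P^*)M_P^{\theta_l},
\]
where only $C_m$ depends on $m$, and no constant depends on $\la$. With $\rho=\theta_l/\vt<1$, this yields
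\[
\nsup(S_{l,V},\theta_l)\le CJ_m(V^\vt),\qquad J_m(f)=\sum_{P\in\Dc_m}\mu(P^*)^{1-\rho}\Big(\int_Pf\,d\mu\Big)^\rho .
\]

\emph{Step 3. Refining the grid.} It remains to check that, for $0\le f\in L_1(\mu)$,
\[
\limsup_{m\to\infty}J_m(f)\le3^N\int f^\rho d\mu .
\]
For continuous $f$ this follows from $J_m(f)\le\sum_P\mu(P^*)\sup_Pf^\rho$. It extends to all $f$ by density. Indeed, subadditivity of $y\mapsto y^\rho$ and H\"older's inequality show that both $|J_m(f)-J_m(f_1)|$ and $\int|f^\rho-f_1^\rho|\,d\mu$ are at most $(3^N\mu(\Si))^{1-\rho}\|f-f_1\|_{L_1(\mu)}^\rho$.
\end{proof}

For $V\in L_{(\vt)}$, let $W_V$ be the operator in $L_2(\Om)$ with the form $\int V|\gamma A^{-1}f|^2d\mu$.

\begin{cor}\label{W}
We have $\nsup_\pm(W_V,\theta)\le C\int V_\pm^\theta d\mu$. The quantities $\nsup_\pm(W_V,\theta)$ and $\ninf_\pm(W_V,\theta)$ depend continuously on $V\in L_{(\vt)}$.
\end{cor}

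\begin{proof}
We have $\pm W_V\le W_{V_\pm}=(EA^{-1})^*S_{2,V_\pm}EA^{-1}$, so the bound follows from \eqref{reg} and Proposition \ref{count} with $l=2$. Continuity follows from this bound and \eqref{cont}, because $W_V-W_{V'}=W_{V-V'}$.
\end{proof}

\subsection{Estimates from below}
The sharpness of the order is deduced in \cite{Roz} from \cite{Tr}, for weights of one sign. The usual test functions give it for all weights.

\begin{proposition}\label{below}
In case \textup{(S)}, if \eqref{lower} holds, then $\ninf_\pm(W_V,\theta)\ge c\int V_\pm^\theta d\mu$, with $c>0$ independent of $V$.
\end{proposition}

\begin{proof}
By Corollary \ref{W} we may take $V$ continuous on $\R^N$, and it suffices to treat the sign $+$. Fix $\delta>0$ and put $\Si_\delta=\{x\in\Si:V(x)\ge\delta\}$. By Vitali's lemma there are disjoint balls $B_i=B(x_i,r_i)$, $1\le i\le I$, with $x_i\in\Si_\delta$ and $r_i^{d-N+4}V(x_i)=\la$, such that the balls $5B_i$ cover $\Si_\delta$. For small $\la$ we have $B_i\subset\Om$ and $\frac12V(x_i)\le V\le2V(x_i)$ on $5B_i$. Hence
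\[
\int_{\Si_\delta}V^\theta d\mu\le C\sum_iV(x_i)^\theta r_i^d=C\la^\theta I .
\]
Let $u_i\in C_0^\infty(B_i)$ be rescaled copies of one function, with $u_i=1$ on $\frac12B_i$. Then $\|Au_i\|^2\le Cr_i^{N-4}$ and $\int V|u_i|^2d\mu\ge c\la r_i^{N-4}$. The supports are disjoint, so testing $W_V$ on the span of the $Au_i$ gives $n_+(c'\la,W_V)\ge I$. Let $\la\to0$ and then $\delta\to0$.
\end{proof}

\section{The spectrum of the resolvent difference}\label{S5}

\begin{thm}\label{main}
Let $N\ge2$ and $N-2<d\le N$. Let $\mu$ satisfy \eqref{upper} and, if $N\le4$, also \eqref{lower}. Let $V_1,V_2\in L_{(\vt)}$, and let $A_1,A_2$ be invertible. Then, in both cases \textup{(S)} and \textup{(R)}, the operator $R=A_1^{-1}-A_2^{-1}$ is compact and
\begin{equation}\label{main.est}
\nsup_\pm(R,\theta)\le C\int(V_2-V_1)_\pm^\theta\,d\mu,\qquad\theta=\frac d{d-N+4},
\end{equation}
with $C$ independent of $V_1,V_2$. Moreover,
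\begin{equation}\label{leading}
\nsup(R-W_{V_2-V_1},\theta)=0 .
\end{equation}
\end{thm}

\begin{proof}
Put $V=V_2-V_1$. With the data \eqref{concrete}, Lemma \ref{abstract} reads
\[
-\e W_w\le R-W_V-F_\e\le\e W_w .
\]
Therefore $R$ is compact and $\nsup(R-W_V,\theta)\le2\e^\theta\nsup(W_w,\theta)$. The last factor is finite by Corollary \ref{W}, since $w\in L_{(\vt)}$. Letting $\e\to0$ gives \eqref{leading}. Now \eqref{main.est} follows from \eqref{cont} and Corollary \ref{W}.
\end{proof}

Add the two inequalities \eqref{main.est}. Since $\mu$ is finite, $\int|V|^\theta d\mu\le C\|V\|_{(\theta)}^\theta$ for each of the three norms in \eqref{Roz.est}. This proves \eqref{Roz.est}. Taking $V_1=0$ gives the estimate for $A^{-1}-A_2^{-1}$. For the surface measure of a Lipschitz hypersurface in $\Om$, or of $\partial\Om$, the exponent is $\theta=(N-1)/3$.

In case (S), under both Ahlfors conditions, \eqref{leading} and Proposition \ref{below} also give
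\[
\ninf_\pm(R,\theta)\ge c\int(V_2-V_1)_\pm^\theta\,d\mu .
\]
So both the order and the functional in \eqref{main.est} are sharp.

\begin{rem}
Increasing a weight decreases the inverse of a positive operator. The positive eigenvalues of $R$ thus correspond to $(V_2-V_1)_+$, as in \cite[Theorem 6.1]{Roz}. In Theorems 5.11 and 6.3 there, the two signs should be interchanged.
\end{rem}

\section{Asymptotics of the eigenvalues}\label{S6}

In this section $d=N-1$, $\theta=d/3$, and the coefficients $a_{ij}$ are real. Let $\aF(x,\xi)=\sum a_{ij}(x)\xi_i\xi_j$. Let $\mu$ be the Hausdorff measure $\Hc^d$ on $\Si$, subject to \eqref{upper} and \eqref{lower}. We assume one of the following.
\begin{itemize}
\item Case (S) holds and $\Si$ is rectifiable, that is, covered up to a $\mu$-null set by countably many Lipschitz hypersurfaces. We then put $\varkappa=1$.
\item Case (R) holds and $\Si=\partial\Om$ is smooth. We then put $\varkappa=2$.
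\end{itemize}
In both cases $EA^{-2}:L_2(\Om)\to H^4(\R^N)$ is bounded, by elliptic regularity.

\subsection{Tangent planes and the heat kernel}
We use two classical facts. First, for $\mu$-almost every $x$ there is a hyperplane $T_x$ through the origin such that
\begin{equation}\label{tangent}
\mu_{x,h}:=h^{-d}\mu(x+h\,\cdot\,)\longrightarrow\Hc^d|_{T_x}\qquad\text{as }h\to0,
\end{equation}
when tested on continuous functions with compact support \cite[Theorem 2.83]{AFP}.

Second, the kernel $p_\tau$ of $e^{-\tau A}$ satisfies, for $x,y\in\Si$ and $0<\tau\le1$,
\begin{equation}\label{heat}
\Big|p_\tau(x,y)-\frac\varkappa{(2\pi)^N}\int e^{i(x-y)\cdot\xi-\tau\aF(x,\xi)}d\xi\Big|\le C\tau^{\frac{1-N}2}\Big(1+\frac{|x-y|}{\sqrt\tau}\Big)^{-2N}.
\end{equation}
This is the leading term of the heat parametrix for a smooth problem, see \cite{MS,Gre}. On a Neumann boundary the reflected term doubles the Gaussian. The statement is local: changing the problem away from $\Si$ changes $p_\tau$ on $\Si\times\Si$ by $O(\tau^\infty)$.

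\subsection{The Weyl formula}
Let $e_x$ be a unit normal to $T_x$. For $\xi\in T_x\setminus\{0\}$ put
\[
\rb(x,\xi)=\frac\varkappa{2\pi}\int_\R\aF(x,\xi+\zeta e_x)^{-2}d\zeta,\qquad
\omega(x)=\frac1{d(2\pi)^d}\int_{\xi\in T_x,\,|\xi|=1}\rb(x,\xi)^\theta\,dS(\xi).
\]
For the Laplacian, $\rb=\varkappa/(4|\xi|^3)$.

\begin{thm}\label{asymp}
For $V_1,V_2\in L_{(\vt)}$, $\vt=N-1$,
\[
\lim_{\la\to0}\la^\theta n_\pm(\la,R)=\int_\Si\omega\,(V_2-V_1)_\pm^\theta\,d\mu .
\]
\end{thm}

(In \cite[Theorem 6.1]{Roz} the factor $(2\pi)^{-d}$ is printed both in $\omega$ and in front of the integral. It should occur once.)

\begin{proof}
By \eqref{leading}, \eqref{cont} and Corollary \ref{W}, it suffices to treat $W_V$ with continuous $V$. Then $W_V=Y^*VY$, where $Y=\gamma A^{-1}$ acts from $L_2(\Om)$ to $L_2(\mu)$. Write $\la=h^3$, so that $\la^\theta=h^d$.

\emph{Step 1. Reduction to one scale.} For $0<\e<1$ and small $h$ put
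\[
Y_{\e,h}=\int_{\e h^2}^{h^2/\e}\gamma e^{-\tau A}d\tau=Y\big(e^{-\e h^2A}-e^{-h^2A/\e}\big),\qquad X_{\e,h}=h^{-3}Y_{\e,h}^*VY_{\e,h}.
\]
Then
\[
Y-Y_{\e,h}=\int_0^{\e h^2}\gamma e^{-\tau A}d\tau+\gamma A^{-2}\cdot Ae^{-h^2A/\e}.
\]
The operator $\gamma e^{-\tau A}(\gamma e^{-\tau A})^*$ has the kernel $p_{2\tau}$. By \eqref{heat}, \eqref{upper} and the Schur test, its norm is at most $C\tau^{-1/2}$. So the first term above has norm at most $C\e^{3/4}h^{3/2}$. In the second term, $\|Ae^{-h^2A/\e}\|\le\e h^{-2}$. Proposition \ref{count}, with weight $1$ and $l=2,4$, bounds the singular numbers:
\[
s_j(Y_{\e,h})\le s_j(Y)\le Cj^{-3/(2d)},\qquad s_j(\gamma A^{-2})\le Cj^{-7/(2d)}.
\]
Fix $\eta>0$ and take $j=\lceil\eta h^{-d}\rceil$. Then $s_j(Y)\le C_\eta h^{3/2}$ and $s_j(Y-Y_{\e,h})\le C_\eta\e^{3/4}h^{3/2}$. We have
\[
W_V-h^3X_{\e,h}=(Y-Y_{\e,h})^*VY+Y_{\e,h}^*V(Y-Y_{\e,h}),
\]
so Ky Fan's inequalities give $s_{4j}(h^{-3}W_V-X_{\e,h})\le C_\eta\e^{3/4}$. Since $\eta$ is arbitrary, for every $\delta>0$,
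\begin{equation}\label{cut}
\lim_{\e\to0}\,\limsup_{h\to0}\,h^dn(\delta,h^{-3}W_V-X_{\e,h})=0 .
\end{equation}

\emph{Step 2. Traces of powers.} Fix $\e$ and put $\varphi_\e(b)=\int_\e^{1/\e}e^{-\tau b}d\tau$. By \eqref{heat}, the operator $h^{-3}Y_{\e,h}Y_{\e,h}^*$ in $L_2(\mu)$ has the kernel $h^{-d}k_h(x,y)$, where
\begin{gather*}
k_h(x,y)=k\Big(x,\frac{x-y}h\Big)+O\Big(h\Big(1+\frac{|x-y|}h\Big)^{-2N}\Big),\\
k(x,z)=\frac\varkappa{(2\pi)^N}\int e^{iz\cdot\xi}\varphi_\e(\aF(x,\xi))^2d\xi .
\end{gather*}
The function $k$ is continuous and decays rapidly in $z$, uniformly in $x\in\Si$. The Schur test gives $\|X_{\e,h}\|\le C_\e$. For $m\ge2$, with $z_1=z_{m+1}=0$,
\[
h^d\Tr X_{\e,h}^m=\int d\mu(x)\int\prod_{i=1}^mV(x+hz_i)\,k_h(x+hz_i,x+hz_{i+1})\prod_{i=2}^md\mu_{x,h}(z_i).
\]
The integrand is bounded by $C\prod_{i<m}(1+|z_i-z_{i+1}|)^{-2N}$, and the measures $\mu_{x,h}$ satisfy \eqref{upper} on all balls with one constant. Hence the inner integral is uniformly bounded, and the contribution of the region $\max|z_i|>L$ tends to zero uniformly as $L\to\infty$. On bounded regions the integrand differs from $V(x)^m\prod_ik(x,z_i-z_{i+1})$ by a uniform $o(1)$. By \eqref{tangent}, for almost every $x$ the inner integral therefore tends to
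\[
V(x)^m\int_{T_x^{m-1}}\prod_{i=1}^mk(x,z_i-z_{i+1})\,dz_2\cdots dz_m=\frac{V(x)^m}{(2\pi)^d}\int_{T_x}\rb_\e(x,\xi)^md\xi .
\]
Here
\[
\rb_\e(x,\xi)=\frac\varkappa{2\pi}\int_\R\varphi_\e(\aF(x,\xi+\zeta e_x))^2d\zeta
\]
is the Fourier transform of the restriction of $k(x,\cdot)$ to $T_x$.

Let $\mF$ be the measure $(2\pi)^{-d}d\xi\,d\mu(x)$ on the set of pairs $(x,\xi)$ with $\xi\in T_x$. By dominated convergence,
\begin{equation}\label{Szego}
\lim_{h\to0}h^d\Tr f(X_{\e,h})=\int f(V\rb_\e)\,d\mF
\end{equation}
for $f(y)=y^m$, $m\ge2$. Approximating $f(y)/y^2$ uniformly by polynomials on a bounded interval extends \eqref{Szego} to all continuous $f$ that vanish near $0$.

\emph{Step 3. Removing the cutoff.} As $\e\downarrow0$, $\rb_\e$ increases to $\rb$. Since $\rb$ is homogeneous of degree $-3$ in $\xi$,
\[
\mF\{\pm V\rb>y\}=y^{-\theta}\mathcal A_\pm\quad(y>0),\qquad\mathcal A_\pm=\int\omega V_\pm^\theta\,d\mu .
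\]
Let $0<\delta<1/2$. By \eqref{Weyl}, the number $n_\pm(h^3,W_V)$ lies between $n_\pm(1+\delta,X_{\e,h})$ and $n_\pm(1-\delta,X_{\e,h})$, up to the error $n(\delta,h^{-3}W_V-X_{\e,h})$. Apply \eqref{Szego} to continuous minorants and majorants of the corresponding indicator functions. Then let $\e\to0$, using \eqref{cut} and monotone convergence. We obtain
\[
(1+2\delta)^{-\theta}\mathcal A_\pm\le\ninf_\pm(W_V,\theta)\le\nsup_\pm(W_V,\theta)\le(1-2\delta)^{-\theta}\mathcal A_\pm .
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
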